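\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\otimes}
\newcommand{\U}{\mathrm U}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\inv}{\operatorname{inv}}
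\newcommand{\qb}[2]{\binom{#1}{#2}_{\! q}}

\begin{document}

\title[Weyl modules for $G_2$]
{Weyl modules for $G_2$ and the Cherednik--Orr conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cherednik--Orr conjecture identifies the PBW twisted character of a local Weyl module with a
nonsymmetric Macdonald polynomial at $t=\infty$. We prove it for the Lie algebra of type $G_2$ and all
dominant weights. We also find defining relations for the PBW graded modules and a closed formula for
their characters. The same method proves the conjecture for the orthogonal Lie algebras when the
highest weight is a combination of the vector weight and a spin weight.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\fg$ be a simple Lie algebra and let $W(\la)$ be the local Weyl module of highest weight $\la$
over the current algebra $\fg[t]$ (see \cite{CP,CL,FoLi,N}). Its graded character is the value at
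$t=0$ of the nonsymmetric Macdonald polynomial $E_{w_0\la}(x,q,t)$ (see \cite{I,CI}).
The limit $E_{w_0\la}(x,q^{-1},\infty)$ also has nonnegative coefficients \cite{OS}, and
Cherednik and Orr proposed to read it off from the same module.
The PBW filtration on $W(\la)$ gives a character $\ch_{PBW}W(\la)(x,q,p)$, where $q$ records the
degree in $t$ and $p$ records the PBW degree. Their conjecture \cite[Conjecture 2.7]{CO}, in the form
given for Weyl modules in \cite{FM2}, states that
\begin{equation}\label{CO}
\ch_{PBW}W(\la)(x,q,q)=w_0E_{w_0\la}(x,q^{-1},\infty).
\end{equation}
(The element $w_0$ appears because we filter from the highest weight vector.)

Identity \eqref{CO} was proved in \cite{FM1} for two families of weights in type $A$: the multiples
of a fundamental weight, and the combinations of the first and the last fundamental weights.
It was proved in \cite{FM2} for the multiples of a cominuscule weight. The coefficients at the extremal weights
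were compared in \cite{CF} for the classical types and for $G_2$. The algebra $G_2$ has no cominuscule
weights, so none of these results gives the whole identity for it. Our main result is the following.

\begin{thm}\label{mainG2}
Let $\fg$ be of type $G_2$ with the short simple root $\al_1$. Then \eqref{CO} holds for every dominant
weight $\la=m_1\om_1+m_2\om_2$. Moreover, $\ch_{PBW}W(\la)$ is equal to
\begin{multline}\label{formula}
\sum x^{\la-\beta}\,p^{\,k+l_0+i+j+l_2+l_3+l}\,q^{(m_2-l_0-i)j}
\qb{m_1}{k}\qb{m_2}{l_0}\qb{m_2-l_0}{i}\qb{m_1-k}{j}\\
\times\qb{m_1+m_2-k-i-j}{l_2}\qb{m_1+m_2-k-j-l_2}{l_3}\\
\times\qb{m_1+2m_2-l_0-i-j-l_2-l_3}{l},
\end{multline}
where the sum is over $k,l_0,i,j,l_2,l_3,l\ge 0$ and
\[
\beta=(k+i+j+2l_2+3l_3+3l)\al_1+(l_0+i+j+l_2+l_3+2l)\al_2.
\]
\end{thm}

Here $\qb{a}{b}$ is the $q$-binomial coefficient, which is zero unless $0\le b\le a$.
Putting $p=1$ and $p=q$ in \eqref{formula}, one gets manifestly positive formulas for both
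specializations of the Macdonald polynomials. The argument also applies to a two-parameter family of weights
of each orthogonal algebra.

\begin{thm}\label{mainso}
Let $\fg=\so_N$, $N\ge 7$, and let $n$ be the rank of $\fg$. Then \eqref{CO} holds for all dominant weights
$\la=m_1\om_1+m_n\om_n$.
\end{thm}

Both theorems follow from a dimension count. We define a commutative algebra $A(\la)$ by generators and relations.
It surjects onto two modules of dimension $\dim W(\la)$, whose characters are the two
sides of \eqref{CO}. So it is enough to bound $\dim A(\la)$ from above by $\dim W(\la)$. To do this we make the relations
monomial and then remove the root currents one at a time.

Let us add three comments.

First, the comparison of a spanning set with a fusion product is the strategy of \cite{CL}.
The seven bounds of Lemma \ref{G2orders} are current algebra versions of the inequalities of Gornitskii's polytope
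for the irreducible $G_2$-modules \cite{Go}; see also \cite{BFF}. The nested arcs of Section \ref{so}
go back to the bases of \cite{BD}, which extend those of \cite{FFL}.

Second, the main new tool is Proposition \ref{remove}. Its proof uses the Schubert filtration on the equivariant cohomology of a
Grassmannian, in an elementary form. Related freeness statements for arcs of toric varieties are studied in \cite{DFMM}.

Third, we do not settle the conjecture for arbitrary weights of the orthogonal algebras, nor for the other exceptional
algebras. In general we prove only an inequality between the two sides of \eqref{CO}, see Proposition \ref{ineq}.

Section \ref{Weyl} reduces the conjecture to a bound on $\dim A(\la)$.
Section \ref{count} contains the recursion which produces such bounds.
We apply it to $G_2$ in Section \ref{G2} and to the orthogonal algebras in Section \ref{so}.
The proofs of the theorems are completed in Section \ref{compare}.

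\section{Weyl modules}\label{Weyl}
\subsection{The two modules}
Fix a Cartan decomposition $\fg=\fn^-\oplus\fh\oplus\fn$, root vectors $e_\al,f_\al$ for $\al>0$, and
the Borel subgroup $B$ with the Lie algebra $\fb=\fh\oplus\fn$. Let $\theta$ be the highest root and let
$\la=\sum m_i\om_i$ be dominant. The $\fg[t]$-module $W(\la)$ is generated by a vector $v$ with the relations
\[
\fn[t]v=0,\qquad (h\T t^k)v=\delta_{k,0}\la(h)v\ \ (h\in\fh),\qquad f_\al^{\la(\al^\vee)+1}v=0.
\]
Let $\fn^{af}=\fn\oplus t\fg[t]$. The $\fn^{af}$-module $W^\infty(\la)$ is generated by a vector $v$ with the relations
\[
\fn v=0,\qquad t\fh[t]v=0,\qquad (f_\al\T t)^{\la(\al^\vee)+1}v=0.
\]
This is the generalized Weyl module of \cite{FM2} with the extremal weight $\la$. Both modules are graded by
the weight and by the degree in $t$, with $v$ of weight $\la$ and degree $0$. We use the Macdonald polynomials
in the conventions of \cite{FM2}, and we rely on the following known results.

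\begin{thm}\label{known}
\begin{enumerate}
\item \cite{CL,FoLi,N} One has $\dim W(\la)=\prod_i(\dim W(\om_i))^{m_i}$.
\item \cite[Theorem A]{FM2} One has $\dim W^\infty(\la)=\dim W(\la)$ and
\[
\ch W^\infty(\la)=w_0E_{w_0\la}(x,q^{-1},\infty).
\]
\end{enumerate}
\end{thm}

From part (1) we only need the inequality $\ge$, which is provided by the fusion product \cite{FeLo}.

We have $W(\la)=\U(\fn^-[t])v$ and $W^\infty(\la)=\U(t\fn^-[t])v$. In each case let $F_s$ be spanned by the
products of at most $s$ elements of the indicated Lie algebra, applied to $v$. We write $\gr$ for the associated graded space.
By definition, $\ch_{PBW}W(\la)=\sum_s p^s\ch F_s/F_{s-1}$.

\subsection{Pole orders}
Let $E$ be a finite-dimensional vector space. For $x\in E$ put
\[
x[k]=x\T t^k\in S(E[t]),\qquad x(u)=\sum_{k\ge0}x[k]u^{-k-1}.
\]
All ideals of $S(E[t])$ below are homogeneous for the polynomial degree and for the degree in $t$.

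\begin{definition}
A set $Y\subset E$ \emph{has order at most $m$} modulo an ideal $I$ if, for all $x\in Y$ and $r\ge1$,
the coefficients of the negative powers of $u$ in $u^mx(u)^r$ belong to $I$.
\end{definition}

This property passes to the Zariski closure of $\bC Y$. By polarization, the span of a finite set $C$ has order at most $m$
if and only if $u^mx_1(u)\cdots x_r(u)$ is a polynomial modulo $I$ for all $x_1,\dots,x_r\in C$.
It follows that if two subspaces have orders at most $m$ and $m'$, then their sum has order at most $m+m'$.

Now fix a basis $X$ of $E$ and a function $d\colon X\to\bZ$, and put $\tau_\ve x=\ve^{d(x)}x$ for $x\in X$.
Let $I_0=\lim_{\ve\to0}\tau_\ve I$, where the limit is taken in the Grassmannian of each homogeneous component.
This is an ideal with the same Hilbert series as $I$. If $X$ consists of weight vectors and $I$ is graded by the weight, then the
characters are the same as well. For a closed cone $Y\subset E$ let $Y_0$ be the fiber over $\ve=0$ of
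the closure of the family $\tau_\ve Y$. It is the zero set of the initial ideal of $Y$, where the initial form of a polynomial
consists of its terms of the largest $d$-degree.

\begin{lem}\label{limit}
If $Y$ has order at most $m$ modulo $I$, then $Y_0$ has order at most $m$ modulo $I_0$.
\end{lem}
\begin{proof}
The set $\tau_\ve Y$ has order at most $m$ modulo $\tau_\ve I$. Each coefficient of $u^mx(u)^r$ is homogeneous and depends polynomially on $x$.
The condition that it lies in a given subspace is closed in the pair formed by $x$ and the subspace.
\end{proof}

\subsection{A common cover}
We identify $\fn^-$ with $\fg/\fb$. Let $Y_\al\subset\fn^-$ be the closure of the image of the orbit $Bf_\al$.
Let $I(\la)\subset S(\fn^-[t])$ be the smallest ideal modulo which $Y_\al$ has order at most $\la(\al^\vee)$ for all $\al>0$. We put
\[
A(\la)=S(\fn^-[t])/I(\la).
\]
In the character $\ch A(\la)(x,q,p)$ the unit contributes $x^\la$, and each factor $f_\al[k]$ contributes $x^{-\al}q^kp$.

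\begin{lem}\label{cover}
Let $f_\al[k]$ act on $\gr W(\la)$ as $f_\al\T t^k$, and on $\gr W^\infty(\la)$ as $f_\al\T t^{k+1}$.
Then both spaces are quotients of $A(\la)$.
\end{lem}
\begin{proof}
Put $\kappa=0$ for the first module and $\kappa=1$ for the second one. In both cases $v$ is killed by $\fn[t]\oplus t\fh[t]$.
We use Garland's computation \cite{Ga}. The Gauss decomposition of the matrix
\[
\begin{pmatrix}1&at^{1-\kappa}\\0&1\end{pmatrix}\begin{pmatrix}1&0\\zt^{\kappa}&1\end{pmatrix}
\]
has the lower triangular factor with the entry $zt^\kappa/(1+azt)$, and the diagonal factor with the entries $(1+azt)^{\pm1}$.
This gives an identity of formal series in $a$ and $z$:
\[
\exp(ae_\al\T t^{1-\kappa})\exp(zf_\al\T t^\kappa)v=\exp\Bigl(\sum_{k\ge0}(-a)^kz^{k+1}f_\al\T t^{k+\kappa}\Bigr)v.
\]
The left hand side has degree at most $\la(\al^\vee)$ in $z$. The coefficient of $a^sz^{r+s}$ on the right is a nonzero multiple of
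the coefficient of $u^{-r-s}$ in $f_\al(u)^rv$. Hence $f_\al$ has order at most $\la(\al^\vee)$ modulo the annihilator of the cyclic vector of the graded module.

The elements of $\fn$ and of $t^\kappa\fb[t]$ preserve every space $F_s$. Therefore $\fn$ acts on the graded module through the derivations
of $S(\fn^-[t])$ which come from its action on $\fg/\fb$. So the annihilator is stable under $B$, and the whole set $Y_\al$ has order at most $\la(\al^\vee)$.
\end{proof}

\begin{cor}\label{criterion}
Assume that $\dim A(\la)\le\prod_i(\dim W(\om_i))^{m_i}$. Then $\gr W(\la)\simeq A(\la)$ and \eqref{CO} holds.
\end{cor}
\begin{proof}
By Theorem \ref{known}, both surjections of Lemma \ref{cover} are isomorphisms. Thus
$\ch_{PBW}W(\la)=\ch A(\la)$ and $\ch W^\infty(\la)=\ch A(\la)(x,q,q)$.
\end{proof}

\subsection{An inequality in all types}
The next statement is not used in the proofs of the main theorems.

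\begin{prop}\label{ineq}
Let $\fg$ and $\la$ be arbitrary. For any weight $\gamma$ and any $s$, the sum of the coefficients of $x^\gamma q^j$, $j\le s$,
on the left hand side of \eqref{CO} does not exceed the same sum on the right hand side.
\end{prop}
\begin{proof}
Filter the Lie algebra $\fa=\fn[t]+(1+t)\fg[t]$ by the degree in $t$. The associated graded algebra is $\fn^{af}$.
Since $\fg\T t^k$ acts on $W(\la)$ by zero for large $k$, we have $W(\la)=\U(\fa)v$. Let $G_s$ be the induced filtration on $W(\la)$.
Its associated graded module satisfies the relations of $W^\infty(\la)$, so it is isomorphic to $W^\infty(\la)$ by Theorem \ref{known}.
Thus the sum on the right is the dimension of the $\gamma$-weight space of $G_s$.

The sum on the left is the dimension of the span of the vectors $\prod_i(f_{\beta_i}\T t^{k_i})v$ of weight $\gamma$ with $\sum_i(k_i+1)\le s$.
Choose a basis among these vectors. They are the components of lowest degree of the vectors $\prod_i(f_{\beta_i}\T(1+t)t^{k_i})v\in G_s$,
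so the latter vectors are linearly independent.
\end{proof}

\section{Removing a current}\label{count}
\subsection{The algebras $M(\nu)$}
Let $X$ be a finite set. Let $\cF$ be a family of subsets of $X$ which contains all one-element sets and is closed under taking subsets.
A \emph{bound} is a function $\nu\colon\cF\to\bZ_{\ge0}$ with $\nu(\emptyset)=0$.
We denote by $M(\nu)$ the quotient of $\bC[x[k]:x\in X,\,k\ge0]$ by the smallest ideal modulo which the span of each $C\in\cF$ has order at most $\nu(C)$.
In the character of $M(\nu)$ a factor $x[k]$ contributes $\zeta_xq^k$. Inequalities between characters are coefficientwise.

Fix $y\in X$. Put
\[
\cF'=\{C\in\cF: y\notin C\},\qquad \cF_y=\{C\in\cF': C\cup\{y\}\in\cF\}.
\]
For a bound $\mu$ and $C\in\cF_y$ let $\partial\mu(C)=\mu(C\cup\{y\})-\mu(C)$.
We call $\mu$ \emph{passive} if $\partial\mu=0$. We call it \emph{active} if $\partial\mu(C)\in\{0,1\}$ and $\mu(C\cup\{y\})\ge1$ for all $C\in\cF_y$.
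Note that $\mu(\{y\})=0$ in the first case and $\mu(\{y\})=1$ in the second.

Let $\mu^0$ be the restriction of $\mu$ to $\cF'$. For active $\mu$ we define a second bound on $\cF'$:
\[
\mu^1(C)=\begin{cases}\mu(C\cup\{y\})-1,& C\in\cF_y,\\ \mu(C),& C\in\cF'\setminus\cF_y.\end{cases}
\]

\subsection{The recursion}
\begin{prop}\label{remove}
Let $\nu=\mu_1+\dots+\mu_L$, where $\mu_1,\dots,\mu_e$ are active and the other summands are passive. Assume that
$\partial\mu_1\ge\dots\ge\partial\mu_e$ on $\cF_y$. For $J\subset\{1,\dots,e\}$ put
\[
\nu^J=\sum_{s\in J}\mu_s^1+\sum_{s\notin J}\mu_s^0,\qquad \inv J=\#\{(s,s'):s<s',\ s\notin J,\ s'\in J\}.
\]
Then
\[
\ch M(\nu)\le\sum_J\zeta_y^{|J|}q^{\inv J}\ch M(\nu^J).
\]
\end{prop}
\begin{proof}
We first separate the summands of $\nu$ by giving them different positions $z_1,\dots,z_L$, which are variables of degree one.
Put $R=\bC[z_1,\dots,z_L]$ and
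\[
Z_C(u)=\prod_{s=1}^L(u-z_s)^{\mu_s(C)}.
\]
Let $K$ be a commutative algebra containing elements $x[k]$, $x\in C$. We say that $Z\in K[u]$ \emph{clears $C$} if
$Z\,x_1(u)\cdots x_r(u)\in K[u]$ for all $x_1,\dots,x_r\in C$. Such polynomials form an ideal of $K[u]$.
Let $\widetilde M$ be the largest quotient of $R[x[k]:x\in X]$ in which $Z_C$ clears $C$ for all $C\in\cF$.
Putting all $z_s$ equal to zero, we get $M(\nu)$.
Define $\widetilde M^J$ in the same way from the summands of $\nu^J$. It is a quotient of $S'=R[x[k]:x\ne y]$.

Fix $d$ and let $\widetilde M_d$ be the part of degree $d$ in the variables $y[k]$. We will show that $\widetilde M_d$ has a filtration by graded $S'$-submodules
whose subquotients are quotients of the modules $\widetilde M^J$, $|J|=d$, shifted in degree by $\inv J$.
The proposition then follows by putting $z_s=0$, since this operation is right exact.

\emph{Step 1.} Identify the polynomials of degree $d$ in the $y[k]$ with the space $\Lambda$ of symmetric polynomials in $t_1,\dots,t_d$ by
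\[
y[k_1]\cdots y[k_d]\mapsto\sum_{\sigma\in S_d}t_{\sigma(1)}^{k_1}\cdots t_{\sigma(d)}^{k_d}.
\]
We get a surjection of $S'$-modules $\Lambda\T S'\to\widetilde M_d$. Put $P(u)=\prod_i(u-t_i)$.

Let $C\in\cF_y$ and let $g(u)$ be a product of series $x(u)$, $x\in C$. The series $y^{(k)}(u)=\sum_{j\ge0}y[k+j]u^{-j-1}$ differs from $u^ky(u)$ by a polynomial.
Hence $Z_{C\cup\{y\}}\,g\,y^{(k_1)}\cdots y^{(k_d)}$ is a polynomial over $\widetilde M$.
Under our identification the product $y^{(k_1)}\cdots y^{(k_d)}$ becomes $f/P(u)$, where $f$ is the image of $y[k_1]\cdots y[k_d]$ and $1/P$ is expanded in powers of $u^{-1}$.
These $f$ span $\Lambda$. So the kernel of the surjection contains the whole \emph{ideal} of $\Lambda\T S'$ generated by the coefficients of the negative powers of $u$ in the series
\[
Z_{C\cup\{y\}}\,g/P\quad(C\in\cF_y)\qquad\text{and}\qquad Z_C\,g\quad(C\in\cF').
\]
Let $K$ be the quotient by this ideal. It suffices to construct the filtration on $K$.

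For $0\le c\le e$ put $\Pi_c=\prod_{c<s\le e}(u-z_s)$. For $C\in\cF_y$ put $H_C=Z_{C\cup\{y\}}/\Pi_0\in R[u]$. Then
\begin{equation}\label{ZC}
Z_C=H_C\prod_{s\le e,\ \partial\mu_s(C)=0}(u-z_s).
\end{equation}
Taking $C=\emptyset$ and $g=1$, we see that $\Pi_0=PP^*$ over $K$ for a monic polynomial $P^*$. (If $d>e$, then $K=0$.)
It follows that $H_CP^*$ clears $C$ for every $C\in\cF_y$.

\emph{Step 2.} We decide for $c=1,\dots,e$ in turn whether $c$ belongs to $J$. After $c$ decisions we have a set $J\subset\{1,\dots,c\}$ and a quotient ring of $K$,
which we again denote by $K$, with the following properties.
\begin{enumerate}
\item There is a factorization $\Pi_c=PP^*$ into monic polynomials with $\deg P=d-|J|$. The coefficients of $P$ generate $K$ over $S'$.
\item For $C\in\cF_y$ the polynomial $H_{C,J}P^*$ clears $C$. Here $H_{C,J}$ is the product of $H_C$ and of the factors $u-z_s$ with $s\le c$, $s\notin J$, $\partial\mu_s(C)=0$.
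\end{enumerate}
Step 1 gives this for $c=0$. Let $c<e$, $s=c+1$ and $\phi=P(z_s)$. Write
\[
P=(u-z_s)\bar P+\phi,\qquad P^*=(u-z_s)\bar P^*+P^*(z_s).
\]
We split $K$ into the quotient $K/\phi K$ and the ideal $\phi K\simeq K/\operatorname{Ann}\phi$.

In $K/\phi K$ we have $\Pi_s=\bar PP^*$. So (1) and (2) hold for the pair $(\bar P,P^*)$, with $s$ added to $J$.

For the ideal we leave $J$ unchanged. Since $\phi P^*(z_s)=\Pi_c(z_s)=0$, we have $P^*=(u-z_s)\bar P^*$ and $\Pi_s=P\bar P^*$ over $K/\operatorname{Ann}\phi$.
This gives (1) for the pair $(P,\bar P^*)$. It also gives (2) for the sets $C$ with $\partial\mu_s(C)=0$.

Suppose that $\partial\mu_s(C)=1$. By the assumption of the proposition, $\partial\mu_{s'}(C)=1$ for all $s'\le s$.
Therefore $H_{C,J}=H_C$, and $Z_C$ divides $H_C\Pi_s$ by \eqref{ZC}. So both $H_CP^*$ and $H_C\Pi_s$ clear $C$ over $K$.
Dividing the equality $(u-z_s)\Pi_s=PP^*$ by $u-z_s$, we obtain
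\[
\phi\,\bar P^*=\Pi_s-\bar PP^*\quad\text{in }K[u].
\]
Hence $\phi H_C\bar P^*$ clears $C$ over $K$. This means that $H_C\bar P^*$ clears $C$ over $K/\operatorname{Ann}\phi$, which is (2).

\emph{Step 3.} After $e$ decisions we have $P=P^*=1$. The resulting ring is zero unless $|J|=d$, and it is a quotient of $S'$.
For $C\in\cF_y$ the exponent of $u-z_s$ in $H_{C,J}$ is $\mu^1_s(C)$ if $s\in J$, and $\mu_s^0(C)$ otherwise.
The remaining sets $C\in\cF'$ are still cleared by $Z_C$. So the ring is a quotient of $\widetilde M^J$.
Each decision $s\notin J$ shifted the degree by $\deg\phi$, which is the number of elements of $J$ greater than $s$. The total shift is $\inv J$.
\end{proof}

Note that the sum of $q^{\inv J}$ over the subsets of size $d$ is $\qb{e}{d}$.
Note also that $M(\nu)$ depends only on the sum $\nu$, so we may regroup the summands between two applications of the proposition.

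\subsection{Indicator bounds}
For $D\subset X$ let $\chi_D(C)$ be $1$ if $C\cap D\ne\emptyset$ and $0$ otherwise. This bound is active if $y\in D$ and passive otherwise.

\begin{lem}\label{graph}
Let $\cF$ consist of the subsets which contain no edge of a graph $\Gamma$ on $X$, and let $\Gamma(y)$ be the set of neighbours of $y$.
Let $\nu$ be a sum of bounds $\chi_D$. Assume that those sets $D$ which contain $y$ are totally ordered by inclusion and contain $\Gamma(y)$.
Then Proposition \ref{remove} applies, and for these sets $\chi_D^0=\chi_{D\setminus\{y\}}$ and $\chi_D^1=\chi_{\Gamma(y)}$.
\end{lem}
\begin{proof}
If $y\in D$, then $\partial\chi_D=1-\chi_D$, so these functions are totally ordered. A set $C\in\cF'$ lies in $\cF_y$ exactly when it misses $\Gamma(y)$.
In this case $\chi_D^1(C)=0$. Otherwise $\chi^1_D(C)=\chi_D(C)=1$.
\end{proof}

\section{Type $G_2$}\label{G2}
\subsection{Monomial relations}
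Let $\la=m_1\om_1+m_2\om_2$. We use the basis $X=\{a,b_0,b_1,b_2,b_3,c\}$ of $\fn^-$, where $a=f_{\al_1}$, $c=f_\theta$,
and $b_i$ is a root vector of weight $-\al_2-i\al_1$. We normalize the $b_i$ by the condition
\[
\exp(s\ad e_{\al_1})b_3=b_3+sb_2+s^2b_1+s^3b_0.
\]
Put $d(a)=0$, $d(b_i)=i^2$, $d(c)=19$, and let $I_0$ be the corresponding limit of $I(\la)$.

\begin{lem}\label{G2orders}
Modulo $I_0$ the spans of the following sets have at most the indicated orders:
\[
\begin{array}{ll}
\{a\}:\ m_1,\qquad\{b_0\}:\ m_2,&\\[2pt]
\{a,b_i,b_{i+1}\}:\ m_1+m_2&(i=0,1,2),\\[2pt]
X\setminus\{a\}\text{ and }X\setminus\{c\}:\ m_1+2m_2.&
\end{array}
\]
\end{lem}
\begin{proof}
We apply Lemma \ref{limit} to the cones $Y_\al$. The first line comes from the simple roots.

Let $\al=3\al_1+\al_2$, so that $\la(\al^\vee)=m_1+m_2$. Modulo $\fb$, the root subgroup of $2\al_1+\al_2$ adds to $b_3$ an arbitrary multiple of $a$,
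and the root subgroup of $\al_1$ fixes $a$. Thus $Y_\al$ contains all the vectors $\rho\sum_js^{3-j}b_j+\sigma a$.
Take $s=s_0\ve^{2i+1}$ and apply $\tau_\ve$. The exponent of $\ve$ in front of $b_j$ is $(j-i)(j-i-1)$ plus a constant, which can be absorbed into $\rho$.
So the limit of $Y_\al$ contains all the vectors $\rho(s_0b_i+b_{i+1})+\sigma a$. They are dense in the span of $a,b_i,b_{i+1}$.

Finally, $\la(\theta^\vee)=m_1+2m_2$. Let $z$ run over the span of the root vectors of weights $\al_2+i\al_1$.
Then $b=[z,c]$ runs over the span of the $b_i$, and
\[
\exp(\ad z)c\equiv c+b+\Phi(b)a\pmod\fb
\]
for a quadratic form $\Phi$. This form is nonzero, because $(\ad e_{\al_1+\al_2})^2c$ is a nonzero multiple of $a$.
Hence $Y_\theta$ contains the irreducible quadric formed by the vectors $\sigma a+b+\rho c$ with $\sigma\rho=\Phi(b)$.
The terms of $\Phi$ have $d$-degree at most $18$. So the limit of this quadric is given by $\sigma\rho=0$.
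\end{proof}

Let $\cF$ be the family of all subsets of $X$. We write $\chi_{23c}$ for $\chi_{\{b_2,b_3,c\}}$, and similarly for other sets. Define two bounds:
\[
\mu(C)=\begin{cases}2,& a,c\in C,\\ 0,& C\subset\{b_0\},\\ 1&\text{otherwise},\end{cases}\qquad
\ell(C)=\begin{cases}2,& c\in C,\text{ or }b_i,b_j\in C\text{ with }j\ge i+2,\\ 0,& C\subset\{a\},\\ 1&\text{otherwise}.\end{cases}
\]

\begin{cor}\label{G2quot}
The algebra $S(\fn^-[t])/I_0$ is a quotient of $M(m_1\mu+m_2\ell)$.
\end{cor}
\begin{proof}
Let $C\subset X$. If $c\in C$, we use the bound for $X\setminus\{a\}$, and we add the bound for $\{a\}$ when $a\in C$.
Now let $c\notin C$. If $\ell(C)=2$, then $\mu(C)=1$ and we use $X\setminus\{c\}$.
If $\ell(C)=1$, then either $C=\{b_0\}$, or $\mu(C)=1$ and $C\subset\{a,b_i,b_{i+1}\}$ for some $i$. If $\ell(C)=0$, then $C\subset\{a\}$.
\end{proof}

\subsection{The explicit formula}
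\begin{prop}\label{G2bound}
For $\fg$ of type $G_2$ the character $\ch A(\la)$ is bounded from above by \eqref{formula}.
The value of \eqref{formula} at $x=q=p=1$ is $7^{m_1}15^{m_2}$.
\end{prop}
\begin{proof}
By Corollary \ref{G2quot} it suffices to bound $\ch M(m_1\mu+m_2\ell)$. We remove $a,b_0,b_1,b_2,b_3,c$ in this order by means of Proposition \ref{remove}.
A restriction of $\ell$ is still denoted by $\ell$.

\emph{Removing $a$.} The bound $\ell$ is passive and $\mu$ is active, with $\mu^0=\chi_{123c}$ and $\mu^1=\chi_c$.
For $|J|=k$ we get the factor $\qb{m_1}{k}$ and the bound
\[
(m_1-k)\chi_{123c}+k\chi_c+m_2\ell.
\]

\emph{Removing $b_0$.} Only $\ell$ is active, and $\ell^1=\chi_{23c}$. For $|J|=l_0$ we get the factor $\qb{m_2}{l_0}$ and the bound
\[
(m_1-k)\chi_{123c}+k\chi_c+(m_2-l_0)\ell+l_0\chi_{23c}.
\]

\emph{Removing $b_1$.} The active summands are $\ell$ and $\chi_{123c}$. The function $\partial\ell$ equals $1$ exactly on the sets $\emptyset$, $\{b_3\}$, $\{b_2,b_3\}$.
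The function $\partial\chi_{123c}$ equals $1$ only on $\emptyset$. So the proposition applies if the copies of $\ell$ are listed first. We have
\[
\ell^0=\chi_{23c}+\chi_c,\qquad \ell^1=\chi_{3c},\qquad \chi_{123c}^0=\chi_{23c},\qquad \chi_{123c}^1=0.
\]
If $J$ contains $i$ copies of $\ell$ and $j$ copies of $\chi_{123c}$, we get the factor
\[
q^{(m_2-l_0-i)j}\qb{m_2-l_0}{i}\qb{m_1-k}{j}
\]
and the bound
\[
(m_1+m_2-k-i-j)\chi_{23c}+i\chi_{3c}+(k+m_2-l_0-i)\chi_c.
\]

\emph{Removing $b_2$, $b_3$ and $c$.} The active summands are the copies of $\chi_{23c}$, $\chi_{3c}$ and $\chi_c$, respectively.
Each of them either loses the removed element or becomes zero. Denote the sizes of $J$ at these steps by $l_2$, $l_3$ and $l$.
The numbers of active summands are
\[
m_1+m_2-k-i-j,\qquad m_1+m_2-k-j-l_2,\qquad m_1+2m_2-l_0-i-j-l_2-l_3.
\]
This gives the last three factors of \eqref{formula}.

To compute the value at $1$, observe that each summand makes its choices independently of the others.
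The bounds $\chi_c$, $\chi_{3c}$, $\chi_{23c}$, $\chi_{123c}$ have $2$, $3$, $4$, $5$ possible sequences of choices.
Therefore $\mu$ has $5+2=7$ of them, and $\ell$ has $(4\cdot2+3)+4=15$.
\end{proof}

\begin{rem}
For $m_1=m_2=1$ and $x=p=1$ formula \eqref{formula} gives $64+34q+7q^2$. The constant term is the dimension of the irreducible module of highest weight $\om_1+\om_2$.
\end{rem}

\section{Orthogonal algebras}\label{so}
\subsection{Monomial relations}
Let $\fg=\so_N=\Lambda^2\bC^N$, $N\ge7$, and let $\la=m_1\om_1+m_n\om_n$. Put $n'=N-n$, so that $n'$ is $n$ or $n+1$.
Choose a basis $\xi_1,\dots,\xi_n,\eta_1,\dots,\eta_{n'}$ of $\bC^N$, where $\xi_i$ and $\eta_i$ have weights $\epsilon_i$ and $-\epsilon_i$, and $(\xi_i,\eta_i)=1$ for $i\le n$.
If $N$ is odd, then $\eta_{n+1}$ has weight zero and $(\eta_{n+1},\eta_{n+1})=1$. Let $X$ consist of the root vectors
\[
a_j=\eta_1\wedge\xi_j\quad(2\le j\le n),\qquad x_{ij}=\eta_i\wedge\eta_j\quad(1\le i<j\le n').
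\]
We call the $x_{ij}$ \emph{arcs}. All other $f_\al$ have $\la(\al^\vee)=0$, so all $f_\al[k]$ vanish in $A(\la)$.
We therefore replace $\fn^-$ by the span $E$ of $X$, and the cones $Y_\al$ by their projections to $E$.

Let $\Gamma$ be the graph on $X$ whose edges are $\{a_2,x_{12}\}$ and the nested pairs $\{x_{il},x_{jk}\}$, $i<j<k<l$.
Let $\cF$ be the family of subsets which contain no edge. Denote by $T$ the set of all arcs, and by $D_1$ the set of all $a_j$ and all $x_{1j}$.
Put $d(x_{ij})=(j-i)^2$, $d(a_2)=2N^2$ and $d(a_j)=0$ for $j>2$. Let $I_0$ be the corresponding limit of the ideal of $A(\la)$.

\begin{lem}\label{soquot}
The algebra $S(E[t])/I_0$ is a quotient of $M(m_1\chi_{D_1}+m_n\chi_T)$.
\end{lem}
\begin{proof}
Let $c_j$ and $c_{ij}$ be the coordinates on $E$. Let $\mathcal G\subset E$ be the variety on which the bivector $(c_{ij})$ is decomposable and the $c_j$ are arbitrary. Put
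\[
Q=\sum_{j=2}^nc_jc_{1j}+\tfrac12c_{1,n+1}^2,
\]
where the last term is absent for even $N$. We claim that $Y_\theta$ contains the hypersurface $Q=0$ of $\mathcal G$.

The orbit $Bf_\theta$ is dense in the set of all bivectors $\phi\wedge\psi$ of isotropic planes.
For arbitrary $\phi',\psi'$ in the span of the $\xi_j,\eta_j$ with $j\ge3$, the vectors
\[
\phi=\eta_1+\phi'-\tfrac12(\phi',\phi')\xi_1,\qquad
\psi=\eta_2+\psi'-(\phi',\psi')\xi_1-\tfrac12(\psi',\psi')\xi_2
\]
span such a plane. The coordinates $c_{ij}$ of $\phi\wedge\psi$ are the Pl\"ucker coordinates of the $\eta$-parts of $\phi$ and $\psi$,
and $c_j$ is the coefficient of $\xi_j$ in $\psi$. In this way we get every point of $\mathcal G$ with $c_{12}=1$ and $Q=0$.
The divisor $c_{12}=0$ in $\mathcal G$ is irreducible and $Q$ does not vanish on it identically. So the points with $c_{12}\ne0$ are dense in the hypersurface $Q=0$, which proves the claim.

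The initial term of a Pl\"ucker quadric is the nested product $c_{il}c_{jk}$. The monomials without nested pairs form a basis of the
coordinate ring of $\mathcal G$ \cite[Section 3.1]{St}. Hence the nested products generate the initial ideal of $\mathcal G$.
The initial term $c_2c_{12}$ of $Q$ is coprime to all of them. It follows that the limit of our hypersurface is the union of the spans of the sets $C\in\cF$.
By Lemma \ref{limit}, each of these spans has order at most $\la(\theta^\vee)=m_1+m_n$.

It remains to improve the bound when $C$ misses $D_1$ or $T$.
The same parametrization for the subalgebra $\so_{N-2}$ with the highest root $\epsilon_2+\epsilon_3$ shows that $Y_{\epsilon_2+\epsilon_3}$ contains all decomposable bivectors in $\eta_2,\dots,\eta_{n'}$.
In the limit this gives the order $m_n$ for the sets $C\in\cF$ which miss $D_1$.
The cone $Y_{\epsilon_1-\epsilon_n}$ contains the span of all $a_j$. This gives the order $m_1$ for the sets which miss $T$.
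\end{proof}

\subsection{The dimension}
\begin{prop}\label{sobound}
One has $\dim A(\la)\le N^{m_1}\,2^{(n'-1)m_n}$.
\end{prop}
\begin{proof}
We apply Lemma \ref{graph} repeatedly to the bound of Lemma \ref{soquot}. At each step all sets are intersected with the set of remaining variables.

First we remove $a_2,\dots,a_n$. Only the copies of $\chi_{D_1}$ are active. A copy chosen for $a_2$ becomes $\chi_{\{x_{12}\}}$, and a copy chosen for another $a_j$ becomes zero.

Then we remove the arcs $x_{ij}$, in the order of decreasing $i$ and, for fixed $i$, of increasing $j$. When $x_{ij}$ is removed, its remaining neighbours form the set
\[
T_{ij}=\{x_{i'j'}:i'<i,\ j'>j\}.
\]
Let $i\ge2$. The sets which contain $x_{ij}$ are $T$ and the sets $T_{i_0j_0}$ with $i_0>i$, $j_0<j$. All remaining arcs $x_{i'j'}$ have $i'\le i$.
So $T_{i_0j_0}$ is cut out from them by the single condition $j'>j_0$. Hence these sets are totally ordered by inclusion and contain $T_{ij}$.

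Let $i=1$. Now there are no neighbours, and each set is a final segment of $x_{12},\dots,x_{1n'}$ or equals $\{x_{12}\}$.
The sets which contain the current variable are again totally ordered.

Thus Lemma \ref{graph} applies at every step, and the dimension is at most the product of the numbers of sequences of choices of the summands.
A copy of $\chi_{D_1}$ is chosen for no variable, for exactly one of the $n+n'-2$ elements of $D_1$, or for both $a_2$ and $x_{12}$. This gives $N$ possibilities.
A copy of $\chi_T$ is chosen for a family of pairwise nested arcs. Such a family is determined by its set of endpoints, which is an arbitrary subset of $\{1,\dots,n'\}$ of even size.
This gives $2^{n'-1}$ possibilities.
\end{proof}

\section{Comparison}\label{compare}
\begin{proof}[Proof of Theorem \ref{mainG2}]
The module $W(\om_1)$ surjects onto the $7$-dimensional irreducible module. The module $W(\om_2)$ surjects onto the $15$-dimensional module $\fg\oplus\bC$,
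on which $x\T t$ maps $x'\in\fg$ to the value $(x,x')\in\bC$ of the Killing form, and $t^2\fg[t]$ acts by zero.
Theorem \ref{known}, Lemma \ref{cover} and Proposition \ref{G2bound} now give
\[
7^{m_1}15^{m_2}\le\dim W(\la)\le\dim A(\la)\le7^{m_1}15^{m_2}.
\]
Therefore Corollary \ref{criterion} applies and gives \eqref{CO}. The upper bound of Proposition \ref{G2bound} is attained at $x=q=p=1$, so it is attained in every coefficient.
Thus $\ch_{PBW}W(\la)=\ch A(\la)$ is equal to \eqref{formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainso}]
The modules $W(\om_1)$ and $W(\om_n)$ surject onto the vector representation and a spin representation, of dimensions $N$ and $2^{n'-1}$.
So the theorem follows from Proposition \ref{sobound} and Corollary \ref{criterion}.
\end{proof}

The isomorphism $\gr W(\la)\simeq A(\la)$ of Corollary \ref{criterion} gives the defining relations of the PBW graded modules.

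\begin{cor}
Let $\fg$ and $\la$ be as in Theorem \ref{mainG2} or Theorem \ref{mainso}. Then $\gr W(\la)$ is the quotient of $S(\fn^-[t])$ by the smallest $B$-stable ideal containing the elements
\[
\sum_{k_1+\dots+k_r=s}f_\al[k_1]\cdots f_\al[k_r],\qquad \al>0,\quad r\ge1,\quad r+s>\la(\al^\vee).
\]
\end{cor}

\begin{thebibliography}{DFMM}

\bibitem[BD]{BD} T.~Backhaus, C.~Desczyk, {\it PBW filtration: Feigin--Fourier--Littelmann modules via Hasse diagrams}, arXiv:1407.7366.

\bibitem[BFF]{BFF} T.~Backhaus, X.~Fang, G.~Fourier, {\it Degree cones and monomial bases of Lie algebras and quantum groups}, arXiv:1605.00417.

\bibitem[CI]{CI} V.~Chari, B.~Ion, {\it BGG reciprocity for current algebras}, Compos. Math. 151 (2015), 1265--1287.

\bibitem[CL]{CL} V.~Chari, S.~Loktev, {\it Weyl, Demazure and fusion modules for the current algebra of $\mathfrak{sl}_{r+1}$}, Adv. Math. 207 (2006), 928--960.

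\bibitem[CP]{CP} V.~Chari, A.~Pressley, {\it Weyl modules for classical and quantum affine algebras}, Represent. Theory 5 (2001), 191--223.

\bibitem[CF]{CF} I.~Cherednik, E.~Feigin, {\it Extremal part of the PBW-filtration and E-polynomials}, arXiv:1306.3146.

\bibitem[CO]{CO} I.~Cherednik, D.~Orr, {\it Nonsymmetric difference Whittaker functions}, arXiv:1302.4094.

\bibitem[DFMM]{DFMM} I.~Dumanski, E.~Feigin, I.~Makedonskyi, I.~Makhlin, {\it On reduced arc spaces of toric varieties}, Algebra Number Theory 19 (2025).

\bibitem[FeLo]{FeLo} B.~Feigin, S.~Loktev, {\it On generalized Kostka polynomials and the quantum Verlinde rule}, Amer. Math. Soc. Transl. Ser. 2, 194 (1999), 61--79.

\bibitem[FFL]{FFL} E.~Feigin, G.~Fourier, P.~Littelmann, {\it PBW filtration and bases for irreducible modules in type $A_n$}, Transform. Groups 16 (2011), 71--89.

\bibitem[FM1]{FM1} E.~Feigin, I.~Makedonskyi, {\it Nonsymmetric Macdonald polynomials, Demazure modules and PBW filtration}, arXiv:1407.6316.

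\bibitem[FM2]{FM2} E.~Feigin, I.~Makedonskyi, {\it Generalized Weyl modules, alcove paths and Macdonald polynomials}, Selecta Math. 23 (2017), 2863--2897; arXiv:1512.03254.

\bibitem[FoLi]{FoLi} G.~Fourier, P.~Littelmann, {\it Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. 211 (2007), 566--593.

\bibitem[Ga]{Ga} H.~Garland, {\it The arithmetic theory of loop algebras}, J. Algebra 53 (1978), 480--551.

\bibitem[Go]{Go} A.~A.~Gornitskii, {\it Essential signatures and canonical bases of irreducible representations of the group $G_2$}, Math. Notes 97 (2015), 30--41.

\bibitem[I]{I} B.~Ion, {\it Nonsymmetric Macdonald polynomials and Demazure characters}, Duke Math. J. 116 (2003), 299--318.

\bibitem[N]{N} K.~Naoi, {\it Weyl modules, Demazure modules and finite-dimensional representations of non-simply laced type}, Adv. Math. 229 (2012), 875--934.

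\bibitem[OS]{OS} D.~Orr, M.~Shimozono, {\it Specializations of nonsymmetric Macdonald--Koornwinder polynomials}, arXiv:1310.0279.

\bibitem[St]{St} B.~Sturmfels, {\it Algorithms in invariant theory}, Springer, 1993.

\end{thebibliography}
\end{document}
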